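\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\MSbar{$\overline{\rm MS}$}
\def\ad{\mathop{\rm ad}\nolimits}
\def\br#1#2{[\![#1,#2]\!]}
\def\kb{\bar\kappa}
\def\result#1#2{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{\bf Heavy Quark Parton Distributions to All Orders:\\
{\Large When Is Mass-Dependent Evolution Allowed,\\ and When Is It Needed?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olness and Scalise showed at order $\alpha_s$ that putting the heavy quark
mass into the evolution kernels is a change of factorization scheme. We give
the necessary and sufficient condition for this to hold at all orders with hard
cross sections free of mass logarithms. The condition is not automatic: the
MRRS kernels violate it at two loops, and we supply the missing terms. We then
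construct, in closed form at every order, smooth mass-dependent kernels which
obey the sum rules and return the \MSbar\ distributions far below and far above
threshold. They are written out as far as N$^3$LO requires, and the truncation
error is bounded uniformly in the scale. Finally, we show that mass dependence
does something which mass-independent evolution cannot. No mass-independent
scheme that treats active charm and bottom alike has continuous distributions
at both thresholds. The obstruction first appears at three loops.
\end{abstract}

Charm and bottom production data are now compared with QCD at NNLO, and the
theory is moving to N$^3$LO. At this accuracy the passage of a heavy quark $H$,
of mass $m$, from a heavy particle to a parton leaves visible traces in the
parton distribution functions (PDF's). We ask how much of this passage can be
placed in the evolution kernels.

The standard answer is to place none of it there. The ACOT scheme \cite{acot},
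established to all orders by Collins \cite{collins}, evolves with \MSbar\
kernels and changes the number of flavors by a matching condition. That
condition is known to three loops \cite{buza,bbk,vfns}. From two loops on it
makes the PDF's jump. The jumps can be moved by changing the matching
scale \cite{move}.

The alternative is a mass-dependent kernel, as proposed by MRRS \cite{mrrs}.
Olness and Scalise \cite{os} demonstrated at order $\alpha_s$ that it gives the
same cross sections. They also pointed out that an NLO treatment would need
two-loop kernels in the mass-dependent scheme, which were not available. The
later mass-dependent PDF schemes known to us \cite{omrs,phys,ns} still derive
the mass dependence at one loop only; Ref.~\cite{omrs} leaves NNLO to future
work.\footnote{Smooth thresholds for the coupling go back to Georgi and
Politzer \cite{gp}. Kluth \cite{kluth} has recently obtained them from
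dimensional regularization, and lists flavor number schemes as a possible
application.} Three questions therefore remain. Which mass-dependent kernels
are allowed beyond one loop? Can they be constructed to the accuracy of the
\MSbar\ theory? Is anything gained by them? We answer these in turn.

\section{Scheme Changes at All Orders}

We take Mellin moments at fixed $N$, with ${\rm Re}\,N>1$, so that convolutions
become products. Let $a=\alpha_s/4\pi$ and $t=\ln(\mu^2/m^2)$, with $m$ the pole
mass. We collect the coupling and the PDF's in $y=(a,f)$. An evolution equation
$\dot a=\beta(a)$, $\dot f=P(a)f$ is specified by its {\it generator}
$X=(\beta,P)=X_1+X_2+\cdots$. The $k$-loop term $X_k=(b,P)_k$ stands for the
contribution $-b\,a^{k+1}$ to $\beta$ and $a^kP$ to the kernel.

A scheme change is a map $B:(a,f)\mapsto(\varphi(a),M(a)f)$, where
$\varphi=a+{\cal O}(a^2)$ and $M=1+{\cal O}(a)$ are formal series. Its $k$-loop
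part consists of the coefficients of $a^{k+1}$ in $\varphi$ and of $a^k$ in $M$.
By the chain rule, the new variables evolve with the generator $B_*X$ given by
\begin{equation}
\beta_B(\varphi(a))=\varphi'\beta,\qquad
P_B(\varphi(a))=MPM^{-1}+\beta M'M^{-1}.
\label{eq:law}
\end{equation}
If $B$ depends on $t$, then
\begin{equation}
X\;\longrightarrow\;B_*X+\dot BB^{-1}.
\label{eq:gauge}
\end{equation}
These rules are standard \cite{fp}.\footnote{Rainaldi \cite{rainaldi} treats them
as gauge transformations, and classifies those which preserve flavor symmetry
and the sum rules for mass-independent kernels with a fixed number of flavors.}
Evolution with a fixed $X$ over an interval $t$ is itself such a map, written
$e^{tX}$, and $Be^{tX}B^{-1}=e^{tB_*X}$. Linearizing Eq.~(\ref{eq:law}) gives
$(e^Y)_*=e^{\ad Y}$, where $(\ad Y)X=\br YX$ and
\begin{equation}
\br{(c,Q)_j}{(b,P)_k}
=\big((k-j)\,bc,\;\;QP-PQ-j\,b\,Q+k\,c\,P\big)_{j+k}.
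\label{eq:bracket}
\end{equation}
Loop orders add. Each order of an exponential therefore has finitely many terms,
and each order of $e^{tX}$ is a polynomial in $t$.

Let $X^\ell$ and $X^h$ be the \MSbar\ generators for $n$ and $n+1$ flavors, with
solutions $y^\ell(t)$ and $y^h(t)$. The heavy rows and columns of the kernel in
$X^\ell$ are zero. We use two established facts.

{\it i)} At $\mu=m$ the two theories are related by the decoupling relation for
the coupling and by $f^h=A(a)f^\ell$ \cite{collins,buza}. We write this map as
\begin{equation}
y^h(0)=e^Z\,y^\ell(0),\qquad Z=Z_2+Z_3+\cdots,\qquad Z_2=(-\tfrac{14}{3},A_2)_2 .
\label{eq:match}
\end{equation}
Here $A=1+a^2A_2+a^3A_3+\cdots$, and the kernel part of $Z_3$ is $A_3$. The matrix
$A$ conserves momentum and quark number, and the functions in $A_2$ do not depend
on $n$ \cite{buza,vfns}.\footnote{Without intrinsic heavy quarks the heavy columns
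of $A$ multiply zero. We fix them to be those of the unit matrix. Results 1--3 hold
equally for any other fixed choice that obeys the sum rules, including one with
$Z_1\ne0$; only the expanded formulas change.}

{\it ii)} At leading twist a DIS cross section is a function
$\sigma^h(y^h)=\widehat\sigma(a^h)f^h$. Each order of $\widehat\sigma$ has a
finite limit as $m\to0$ at fixed $Q$ and $\mu$ \cite{collins}.

\section{Which Mass-Dependent Kernels Are Allowed?}

Call a quantity {\it power suppressed} if each loop order is
${\cal O}(e^{-\lambda|t|})$ for some $\lambda>0$. Multiplication by a polynomial
in $t$ preserves this property. By a {\it mass-dependent evolution} we mean any
piecewise continuous generator $X(t)$ for which
\begin{equation}
\delta(t)=X(t)-X^0(t),\qquad X^0(t)=\theta(-t)X^\ell+\theta(t)X^\infty ,
\end{equation}
is power suppressed at both ends. The high-energy limit $X^\infty$ is left
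arbitrary. The solution $y^R(t)$ is tied to QCD by decoupling: it must reduce to
$y^\ell(t)$ for $\mu\ll m$.

Write $y^R(t)=U(t)\,y^\ell(0)$ and pass to the interaction picture,
$u=e^{-tX^0}U$. Then $\dot uu^{-1}=e^{-t\ad X^0}\delta$, and decoupling means
$u(-\infty)=1$. The right side is power suppressed, so all the iterated integrals
converge. Thus $u$ exists, is unique, and approaches a limit $S$ as $t\to\infty$
with a power suppressed error:
\begin{equation}
S={\rm T}\exp\int_{-\infty}^{\infty}dt\;e^{-t\ad X^0(t)}\,\delta(t).
\end{equation}
The Magnus expansion \cite{magnus} gives $\ln S=S_1+S_2+\cdots$, with
\begin{equation}
S_1=\int dt\,\delta_1,\qquad
S_2=\int dt\,\big(\delta_2-t\,\br{X^0_1}{\delta_1}\big)
+\frac12\int_{t>t'}dt\,dt'\,\br{\delta_1(t)}{\delta_1(t')}.
\label{eq:magnus}
\end{equation}

By Eq.~(\ref{eq:match}), the relation to the ACOT scheme is
\begin{equation}
y^R(t)=V(t)\,y^h(t),\qquad V(t)=U(t)\,e^{-Z}e^{-tX^h}.
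\label{eq:V}
\end{equation}
The choice $\sigma^R=\sigma^h\circ V^{-1}$ reproduces the physical cross section
to all orders, for any $X(t)$ whatever. The real issue is whether $\sigma^R$ is a
hard cross section. If $V(t)$ has a limit as $t\to\infty$, then $\sigma^R$ is finite
as $m\to0$. If $V$ grows, its lowest growing term is an uncancelled mass logarithm
in every process whose Born term is sensitive to it. We therefore call the
evolution {\it allowed} if $V(\infty)$ exists at each order.

\result{1}{A mass-dependent evolution is allowed if and only if
\begin{equation}
X^\infty=B_*X^h,\qquad B=S\,e^{-Z}.
\label{eq:crit}
\end{equation}
In that case $V(\infty)=B$. In particular, the \MSbar\ coupling and PDF's are
recovered at high energy if and only if $X^\infty=X^h$ and $S_k=Z_k$ for every $k$.}

To see this, insert $U=e^{tX^\infty}u$ in Eq.~(\ref{eq:V}). Up to power suppressed
terms,
\begin{equation}
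V(t)\simeq e^{tX^\infty}Be^{-tX^h}=e^{tX^\infty}e^{-tB_*X^h}B .
\label{eq:Vas}
\end{equation}
Each order of this expression is a polynomial in $t$, and has a limit only if it is
constant. Its derivative at $t=0$ vanishes only if Eq.~(\ref{eq:crit}) holds.
Conversely, Eq.~(\ref{eq:crit}) makes it equal to $B$ for all $t$. This proves the
result.

Equation~(\ref{eq:crit}) can be solved recursively. At one loop it says
$X_1^\infty=X_1^h$. At $k+1$ loops its right side involves $B$ through $k$ loops
only, and hence only $X_1(t),\dots,X_k(t)$. So all the threshold profiles
$\delta_k(t)$ may be chosen freely, and each choice has exactly one allowed
$X^\infty$. {\it The threshold behavior of the lower-order kernels fixes the
massless limit of the next one.} A calculation at order $\alpha_s$, such as that of
Ref.~\cite{os}, cannot see this constraint.

Do the MRRS kernels pass? We use the basis $(\Sigma,f_H,g)$, where $\Sigma$ is the
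light quark singlet and $f_H$ counts heavy quarks plus antiquarks. The one-loop
\MSbar\ kernels are
\begin{gather}
P_{qq}=2C_F\Big[\frac{1+z^2}{1-z}\Big]_+,\qquad
P_{qg}=4T_F\,[z^2+(1-z)^2],\qquad
P_{gq}=2C_F\frac{1+(1-z)^2}{z},\nonumber\\
P_{gg}=\bar P_{gg}+\beta_0\,\delta(1-z),\qquad
\bar P_{gg}=4C_A\Big[\frac{z}{(1-z)_+}+\frac{1-z}{z}+z(1-z)\Big].
\end{gather}
Equations (24) and (25) of Ref.~\cite{mrrs} add $\theta(t)e^{-t}\omega$ to the $Hg$
entry and $-\theta(t)e^{-t}\omega_2\,\delta(1-z)$ to the $gg$ entry. Here
$\omega=8T_Fz(1-z)$, and $\omega_2=2T_F/3$ is its second moment. With the usual
step in $\beta_0$, the only entries of $S_1$ are thus $\omega$ and $-\omega_2$.
Equation~(\ref{eq:crit}) requires $X_2^\infty-X_2^h=\br{S_1}{X_1^h}=(0,\Delta)_2$, where
\begin{equation}
\Delta=\begin{pmatrix}
0&0&n\,\omega_2P_{qg}\\
\omega P_{gq}&\omega P_{gq}&\omega(\bar P_{gg}-P_{qq})+\omega_2P_{qg}\\
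-\omega_2P_{gq}&-\omega_2P_{gq}&\omega_2\beta_0^h-\omega P_{gq}
\end{pmatrix}.
\label{eq:Delta}
\end{equation}
MRRS noticed the remainder $\omega$ in their coefficient function, but kept the
\MSbar\ two-loop kernels. By Eq.~(\ref{eq:Vas}), $V$ then contains $-a^2t\,\Delta$.
For example, the light quark coefficient of $F_2^H/(x\,e_H^2)$ must contain
\begin{equation}
a^2t\;\omega\otimes P_{gq}
=16\,C_FT_F\,a^2\ln\frac{\mu^2}{m^2}
\Big[\frac1{3z}-1+\frac{2z^2}{3}-z\ln z\Big].
\end{equation}
This entry does not depend on the choice of the heavy columns of $A$. It is a
next-to-leading logarithm, which an NLO evolution ought to have summed. Adding
$\theta(t)\Delta$ to the two-loop kernel repairs the scheme at this order.

\section{The kernels should join the two \MSbar\ theories smoothly}

The most useful allowed schemes are those with $B=1$, since massless \MSbar\ cross
sections then apply at high energy without conversion. We now solve all the
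conditions $S_k=Z_k$ at once. Define
\begin{equation}
\kappa=\frac{\mu^2}{\mu^2+m^2},\qquad \kb=1-\kappa,\qquad \tau=\ln\kappa ,
\end{equation}
so that $\dot\kappa=\kappa\kb$ and $\dot\tau=\kb$. The idea is to undo the \MSbar\
matching for a fictitious quark of squared mass $m^2+\mu^2$, and then to restore a
fraction $\kappa$ of the matching constants.

\result{2}{The generator
\begin{equation}
X(t)=\kappa\kb\,Z+e^{\kappa\ad Z}
\Big[\kb\,X^\ell+\kappa\,e^{\tau\ad X^\ell}e^{-\ad Z}X^h\Big]
\label{eq:main}
\end{equation}
is allowed, with $B=1$, and its hard cross sections are $\sigma^h\circ V^{-1}$ with
\begin{equation}
V(t)=e^{\kappa Z}\,e^{\tau X^\ell}\,e^{-Z}\,e^{-\tau X^h}.
\label{eq:Vmain}
\end{equation}
At every loop order it is analytic in $t$, and conserves momentum and quark number.}

For the proof, consider
\begin{equation}
U(t)=e^{\kappa Z}\,e^{\tau X^\ell}\,e^{-Z}\,e^{(t-\tau)X^h}\,e^{Z}.
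\end{equation}
Differentiating the three $t$-dependent factors gives the three terms of
Eq.~(\ref{eq:main}), so $\dot UU^{-1}=X(t)$. As $t\to-\infty$, both $\kappa$ and
$t-\tau=\ln(1+e^t)$ are power suppressed. Hence $X\simeq X^\ell$ and
$U\simeq e^{tX^\ell}$, which is the decoupling condition. As $t\to\infty$, both
$\kb$ and $\tau$ are power suppressed. Hence $X\simeq X^h$ and
$U\simeq e^{tX^h}e^Z$, so that $S=e^Z$. Equation~(\ref{eq:Vmain}) follows from
Eq.~(\ref{eq:V}).

Each order of $X$ is a polynomial in $\kappa$ and $\tau$, and so is analytic. A sum
rule states that a fixed row vector annihilates the kernel, at $N=2$ for momentum
and at $N=1$ in the valence sector for quark number. This holds for $X^\ell$, $X^h$
and $Z$, and the bracket (\ref{eq:bracket}) preserves it. The proof is complete.

To expand Eq.~(\ref{eq:main}), let $D=X^h-X^\ell$, $J=\br{X^\ell}{X^h}$ and
$\bar X=\kb X^\ell+\kappa X^h$. Then
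\begin{align}
X_1&=\bar X_1,\nonumber\\
X_2&=\bar X_2+\kappa\kb\,Z_2+\kappa\tau J_2,\nonumber\\
X_3&=\bar X_3+\kappa\kb\,\big(Z_3-\br{Z_2}{D_1}\big)+\kappa\tau J_3
 +\tfrac12\kappa\tau^2\br{X_1^\ell}{J_2},\nonumber\\
X_4&=\bar X_4+\kappa\kb\,\big(Z_4-\br{Z_2}{D_2}-\br{Z_3}{D_1}\big)
 +\kappa\tau\big(J_4+\kappa\br{Z_2}{J_2}-\br{X_1^\ell}{\br{Z_2}{X_1^h}}\big)\nonumber\\
 &\quad+\tfrac12\kappa\tau^2\big(\br{X_1^\ell}{J_3}+\br{X_2^\ell}{J_2}\big)
 +\tfrac16\kappa\tau^3\br{X_1^\ell}{\br{X_1^\ell}{J_2}} .
\label{eq:expand}
\end{align}
In $z$ space each bracket is a finite sum of convolutions of \MSbar\ kernels and
matching coefficients. The mass enters only through the prefactors.

At two loops $J_2$ has no coupling component. With $d=4T_F/3$, its kernel is
\begin{equation}
\begin{pmatrix}
d\,P_{qq}&n\,P_{qg}P_{gq}&0\\
-P_{qg}P_{gq}&\beta_0^\ell P_{qq}&-P_{qg}\bar P_{gg}\\
2d\,P_{gq}&(\bar P_{gg}+2\beta_0^\ell)P_{gq}&d\,\bar P_{gg}
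\end{pmatrix}.
\label{eq:J2}
\end{equation}
It acts as $d\,P_{qq}$ on light non-singlets and as $\beta_0^\ell P_{qq}$ on
$H-\bar H$. Through NNLO, the hard cross sections follow from
\begin{equation}
\ln V=-\tau D_1-\big(\tau D_2+\kb Z_2+\tfrac12\tau^2J_2\big)+\cdots .
\end{equation}
At order $\alpha_s$ this replaces $\ln(\mu^2/m^2)$ by $\ln(1+\mu^2/m^2)$ in the ACOT
subtraction term.

There are two simple checks. {\it i)}~At $N=2$ we have $P_{qg}=d$,
$P_{qq}=-P_{gq}$ and $\bar P_{gg}=-\beta_0^\ell-nd$, so every column of
Eqs.~(\ref{eq:Delta}) and (\ref{eq:J2}) sums to zero. {\it ii)}~The integrals
$\int dt\,(\kappa-\theta)=0$, $\int dt\,\kappa\kb=1$ and
$\int dt\,t(\kappa-\theta)=\int dt\,\kappa\tau=-\pi^2/6$ turn
Eq.~(\ref{eq:magnus}) into $S_1=0$ and $S_2=Z_2$.

The factor $\kappa$ was suggested in Ref.~\cite{omrs} as a phenomenological way to
damp the heavy quark terms at two loops. The second check shows why damping alone
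is not enough: $X=\bar X$ gives $S_2=\pi^2J_2/6$ instead of $Z_2$.

\section{Truncated cross sections should agree at every scale}

In practice one truncates the kernels and then solves the evolution exactly, over
intervals where $a\,t$ is of order one. Agreement order by order in $a$ does not by
itself control this situation, so we give a bound.

Let $y^{\rm VF}(t)$ be the conventional N$^k$LO solution. It uses the \MSbar\
generators through $k+1$ loops, with $\beta_0>0$, and matching through $k$ loops at
$t=0$. Fix $\rho>1$, and let $I$ be an interval containing $t=0$ on which its
coupling lies between $\epsilon/\rho$ and $\rho\epsilon$. Put $W=Ue^{-tX^\ell}$, so
that formally $y^R=Wy^\ell$. Define $\bar y=Wy^{\rm VF}$ for $t<0$ and
$\bar y=Vy^{\rm VF}$ for $t\ge0$, with both maps truncated at $k$ loops.

\result{3}{Truncate an allowed generator at $k+1$ loops. Let $y^R$ be the exact
solution which equals $\bar y$ at the lower end of $I$, where we normalize
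$|\bar f|=1$. For small enough $\epsilon$,
\begin{equation}
|\ln(a^R/\bar a)|+|f^R-\bar f|\le C\,\epsilon^{k+1}\qquad\text{on all of } I .
\end{equation}
The constant depends on $N$, $k$, $\rho$ and the scheme, but not on $\epsilon$ or $t$.}

Use the variables $(\ln a,f)$, in which a $j$-loop term is ${\cal O}(\epsilon^j)$.
Since $\beta_0>0$, the length of $I$ is ${\cal O}(1/\epsilon)$. The kernels are
${\cal O}(\epsilon)$, so $\bar f$ stays bounded. The coefficients of $W$ for $t<0$
and of $V$ for $t>0$ are bounded, and their $t$ derivatives are power suppressed.
For $V$ this follows from Result~1 and Eq.~(\ref{eq:gauge}).

Now insert $\bar y$ in the truncated equation. By Eq.~(\ref{eq:gauge}) the residual
vanishes through $k$ loops. At $k+1$ loops the only missing term is the $t$
derivative of the omitted $(k+1)$-loop coefficient of $W$ or $V$. It is integrable
in $t$, and contributes ${\cal O}(\epsilon^{k+1})$ in total. The rest of the
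residual is uniformly ${\cal O}(\epsilon^{k+2})$, and integrates to
${\cal O}(\epsilon^{k+1})$. The jump of $\bar y$ at $t=0$ is of the same size,
because $W(0)=V(0)e^Z$. Finally, in a fixed neighborhood of $\bar y$ the equation
has a Lipschitz constant ${\cal O}(\epsilon)$. Over a length ${\cal O}(1/\epsilon)$,
Gronwall's inequality multiplies these errors by a bounded factor. For small
$\epsilon$ it also keeps $y^R$ inside that neighborhood. This proves the bound.

A cross section whose hard coefficients are bounded on $I$ inherits the same error,
measured in units of its Born term. The proof is unchanged if any integrable
function of $t$ is added to $X_{k+1}$. This has two consequences.
{\it i)}~The term $\kappa\kb Z_4$ in Eq.~(\ref{eq:expand}) may be dropped at
N$^3$LO, so the smooth scheme needs no input beyond that of a conventional
calculation. {\it ii)}~The power counting of Refs.~\cite{mrrs,omrs}, that N$^k$LO
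needs the mass only in the first $k$ kernels, is correct provided the next kernel
has the limit (\ref{eq:crit}).

Charm and bottom are included together by composition, $V=V_cV_b$, where $V_c$
leaves the bottom PDF's unchanged. By Eq.~(\ref{eq:gauge}) the generator is
$X_c+(V_c)_*(X_b-X^{(4)})$. Here $X_c$ and $X_b$ are given by Eq.~(\ref{eq:main}),
and $X^{(4)}$ is the four-flavor \MSbar\ generator. It is again smooth, and joins the
three-flavor and five-flavor \MSbar\ theories. As in the usual sequential matching,
powers of $m_c^2/m_b^2$ in the matching coefficients are neglected.

\section{Can Mass-Independent Evolution Be Continuous?}

The PDF's just constructed have no jumps. Could a better mass-independent scheme do
the same? Such a scheme is given by maps $B^{(n)}$, independent of $\mu$ and of the
masses, applied to the $n$-flavor \MSbar\ variables. Call it {\it continuous} at a
threshold if, for arbitrary PDF's below it, the matching leaves those PDF's
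unchanged and starts the new flavor at zero. We allow the coupling to jump. We also
allow any matching point for which $\ln(\mu^2/m^2)$ is a power series in $a$, which
covers other definitions of the mass.

\result{4}{Through two loops there is a flavor symmetric mass-independent scheme
which is continuous at every threshold. At three loops, no mass-independent scheme
in which $B^{(5)}$ commutes with the exchange of charm and bottom is continuous at
both the charm and the bottom thresholds.}

The first part is explicit. With $q_i^+=q_i+\bar q_i$, take $B^{(n)}$ to be
\begin{align}
q_i^+&\;\mapsto\;q_i^+-a^2\big(n\,A^{\rm NS}_2\,q_i^++A_{Hq,2}\,\Sigma+A_{Hg,2}\,g\big),
\nonumber\\
g&\;\mapsto\;g-n\,a^2\big(A_{gq,2}\,\Sigma+A_{gg,2}\,g\big),
\end{align}
where $\Sigma$ now sums all active flavors. For $q_i-\bar q_i$ keep only the
corresponding non-singlet term. When $n$ increases by one at $\mu=m$, the terms
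proportional to $n$ cancel the jumps of the light partons. The other terms cancel
the initial value of the heavy PDF. This works because $A_2$ is independent of $n$.

For the second part, suppose both matchings are continuous. They are identities in
the PDF's and the coupling, so we may compose them directly. The composite sends
every three-flavor input to $f_c=f_b=0$. Since $B^{(5)}$ commutes with the exchange,
the corresponding \MSbar\ PDF's obey $f_b=f_c$.

In \MSbar, matching at a shifted point is evolution to $\mu=m$, matching there, and
evolution back. In the composite, the first three-flavor evolution is invertible,
and the last five-flavor evolution only rescales the non-singlet $f_b-f_c$. We may
discard both. What remains is charm matching at $\mu=m_c$, four-flavor evolution
over an interval $s=s_0+s_1a+s_2a^2+\cdots$, and bottom matching at $\mu=m_b$. This
sequence must give $f_b-f_c=0$.

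At order $a$ it gives $-a\,s_0P_{qg}\,g$, so $s_0=0$. At order $a^2$ the two
matching terms cancel and leave $-a^2s_1P_{qg}\,g$, so $s_1=0$. The shift $s_2$ then
affects only the coefficient of $g$ at order $a^3$. The coefficient of $\Sigma$ at
that order is
\begin{equation}
\Omega=A_{Hq,3}\big|_{n=4}-A_{Hq,3}\big|_{n=3}-\tilde A^{\rm PS}_{qq,3}.
\label{eq:Omega}
\end{equation}
Here $\tilde A^{\rm PS}_{qq}\,\Sigma$ is the pure singlet term that each flavor
already active receives at a threshold; it starts at three loops \cite{vfns}.
{\it No scheme parameter appears in $\Omega$.} It remains to show that it is nonzero
for one value of $N$.

This information is contained in the published three-loop matrix
elements \cite{bbk,nf}, but a direct derivation at $N=2$ is short. Both parts of
$\Omega$, the change with $n$ and the last term, have two closed quark loops and the
color factor $C_FT_F^2$, with no further factor of $n$. Consider then $f_b-f_c$ in a
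light quark, in the theory with both masses kept.\footnote{Two-mass pure singlet
graphs were first computed in Ref.~\cite{twomass} and the work cited there.} For
$s=\ln(m_b^2/m_c^2)\to\infty$ it reduces, up to powers of $e^{-s}$, to the sequence
of matchings above, which is a polynomial in $s$. So $\Omega$ is the constant term
of this polynomial in the graphs with two heavy loops.

In these graphs the light quark emits a gluon of virtuality $-K^2$, which couples to
the measured heavy loop. The second loop is a vacuum polarization on one of the two
gluon propagators. In terms of the three-flavor coupling it supplies the factor
$2a\,[\Pi(K^2/m_c^2)+\Pi(K^2/m_b^2)]$, where
\begin{equation}
\Pi(r)=8T_F\int_0^1dz\;\xi\ln(1+\xi r),\qquad \xi=z(1-z).
\end{equation}
The other ingredients are those of a virtual photon \cite{ct}, with color factors
restored. The transverse and longitudinal fluxes at momentum fraction $x$ are
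$2C_F\,a\,dK^2/K^2$ times $[1+(1-x)^2]/x$ and $2(1-x)/x$. These two functions have
second moments $4/3$ and $1$. The heavy quark densities in the gluon are $a\Gamma_T$
and $a\Gamma_L$, with
\begin{equation}
\Gamma_T=4T_F\Big[(1-2\xi)\ln\frac{\mu^2}{m^2+\xi K^2}-\frac{\xi K^2}{m^2+\xi K^2}\Big],
\qquad
\Gamma_L=\frac{16\,T_F\,\xi^2K^2}{m^2+\xi K^2}.
\end{equation}
Any mass-independent term cancels in $f_b-f_c$. Define $\gamma$, with $\gamma(0)=0$, by
\begin{equation}
2C_F\int_0^1dz\,z\,\big(\tfrac43\Gamma_T+\Gamma_L\big)
=p\ln\frac{\mu^2}{m^2}+\gamma\Big(\frac{K^2}{m^2}\Big),\qquad p=\frac{32}{9}C_FT_F .
\end{equation}
The contribution to $f_b-f_c$ is then $a^3F(s)\,\Sigma$, where
\begin{equation}
F(s)=2\int_0^\infty\frac{dr}{r}\,
\big[\gamma(re^{-s})-\gamma(r)-ps\big]\big[\Pi(r)+\Pi(re^{-s})\big].
\label{eq:F}
\end{equation}
The integral converges at both ends, so no regulator is needed.

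For $0<{\rm Re}\,w<1$, write $\int_0^\infty dr\,r^{-w-1}\Pi(r)=\hat\Pi(w)/w^2$, and
likewise for $\gamma$. With $\eta(w)=\pi w/\sin\pi w$, the same integral of
$\ln(1+\xi r)$ is $\xi^w\eta/w^2$, and that of $\xi r/(1+\xi r)$ is $\xi^w\eta/w$.
By symmetry the weight $z$ may be replaced by $1/2$. Using
$(1+w)\int dz\,\xi^w=2(3+2w)\int dz\,\xi^{1+w}$, we find
\begin{equation}
\hat\Pi(w)=8T_F\,\eta(w)\frac{\Gamma(2+w)^2}{\Gamma(4+2w)},\qquad
\hat\gamma(w)=-\tfrac23C_F\,(4+w)\,\hat\Pi(w).
\end{equation}
Since $\hat\gamma(0)=-p$, the term $-ps$ moves the inversion contour across $w=0$.
The first bracket of Eq.~(\ref{eq:F}) thus has the transform
$(e^{-ws}-1)\hat\gamma(w)/w^2$ in the strip $-1<{\rm Re}\,w<0$. Parseval's formula gives
\begin{equation}
F(s)=2\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dw}{2\pi i}\,
\big(e^{ws}-e^{-ws}\big)\,\frac{\hat\gamma(-w)\,\hat\Pi(w)}{w^4}.
\end{equation}
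For large $s$ the term with $e^{-ws}$ is power suppressed. In the other term we move
the contour to ${\rm Re}\,w=-1/2$, and the residue at $w=0$ is the required
polynomial. Its constant term is twice the coefficient of $w^3$ in
$-\frac23C_F(4-w)\hat\Pi(w)\hat\Pi(-w)$. The reflection formula yields
\begin{equation}
\hat\Pi(w)\hat\Pi(-w)=\frac{16\,T_F^2\,(1-w^2)}{(9-4w^2)(1-4w^2)}\,
\frac{\eta(w)^4}{\eta(2w)}
=\frac{16}{9}T_F^2\Big[1+\frac{31}{9}w^2+{\cal O}(w^4)\Big].
\end{equation}
Therefore
\begin{equation}
\Omega(N=2)=\frac43\cdot\frac{16}{9}\cdot\frac{31}{9}\,C_FT_F^2
=\frac{1984}{243}\,C_FT_F^2\;\ne\;0 ,
\end{equation}
which completes the proof of Result~4.

The moments of Ref.~\cite{bbk} provide an independent check. At $\mu=m$ and $N=2$,
the coefficients of $n\,C_FT_F^2$ in $A_{Hq,3}$ and in $n\tilde A^{\rm PS}_{qq,3}$ are
$-\frac{34312}{2187}+\frac{1024}{81}\zeta_3$ and
$-\frac{52168}{2187}+\frac{1024}{81}\zeta_3$. Their difference is $\frac{1984}{243}$.

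The symmetry assumption cannot be dropped. One can always absorb $e^Z$ into the
definition of the PDF's above each threshold. But charm and bottom are then defined
differently even where both masses are negligible.

\section{Summary}

The equivalence of mass-dependent and mass-independent evolution extends to all
orders exactly when Eq.~(\ref{eq:crit}) holds. The threshold shape of each kernel is
free, but it fixes the massless limits of the higher-order kernels. For the MRRS
scheme the required two-loop term is Eq.~(\ref{eq:Delta}).

Equations~(\ref{eq:main}) and (\ref{eq:Vmain}) give a complete mass-dependent scheme
at every order, with no new Feynman integrals. It is one allowed scheme among many,
and is not the diagrammatic continuation of the MRRS cutoff. Our statements are at
leading twist, and the error bound holds at fixed $N$. We have not studied the limits
$x\to0$ and $x\to1$, or the numerical size of the scheme differences.

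One may ask three things of a heavy quark scheme: {\it i)}~mass-independent kernels
between thresholds, {\it ii)}~equal treatment of the flavors at high energy, and
{\it iii)}~continuous PDF's. Through NNLO all three can be had together. From N$^3$LO
on, any two can be had, but not all three. The ACOT scheme keeps the first two, and
the scheme constructed here keeps the last two.

\end{document}
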